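\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=15.5cm,height=8.7in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\hr}{H_{\rm ren}}
\newcommand{\tH}{\widetilde H}
\newcommand{\FF}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\vac}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rea}{Re}
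\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}

\title{Ultraviolet Renormalization of the Nelson Hamiltonian:\\ a Necessary and Sufficient Condition\\ and the Exact Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For bounded continuous potentials, Gubinelli, Hiroshima and L\H{o}rinczi showed that the semigroups of the $N$-particle Nelson model converge strongly when the ultraviolet cutoff is removed and a divergent constant is subtracted. We characterize the semibounded particle Hamiltonians for which this is true. At each coupling constant, either the semigroups converge or the renormalized ground state energy tends to $-\infty$. Convergence holds at all couplings if and only if the renormalized second-order self-energy, a form on the particle space alone, has relative upper bound zero. The critical inverse-square potential and the point interaction pass this test, while certain smooth potentials fail it. For a class containing all Kato decomposable potentials we also find the exact asymptotics of the cutoff error, with explicit constants, for the semigroup, the resolvent and the spectrum.
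\end{abstract}

\section{Introduction}
The Nelson model couples $N$ non-relativistic particles linearly to a scalar Bose field. Its state space is
$$\HH=L^2(\Omega)\otimes\FF,$$
where $\Omega\subset\R^{3N}$ is open and $\FF$ is the boson Fock space over $L^2(\R^3)$, with vacuum $\vac$. The energy of the particles is a self-adjoint operator $h\ge0$ on $L^2(\Omega)$, typically $h=-\frac12\sum_j\Delta_j+V$. The energy of the field is $\hf=d\Gamma(\omega)$, with $\omega(k)=\sqrt{|k|^2+\nu^2}$ and $\nu\ge0$. We write $\phi(u)=a^*(u)+a(u)$, with $a(u)$ antilinear in $u$, and we will often use
\begin{equation}\label{ccr}
\|a(u)\Psi\|\le\|u/\sqrt\omega\|\,\|\hf^{1/2}\Psi\|,\qquad
\|a^*(u)\Psi\|^2=\|a(u)\Psi\|^2+\|u\|^2\|\Psi\|^2 .
\end{equation}
Fix an infrared cutoff $\Lambda\ge0$; the case $\nu=\Lambda=0$ is allowed. Put
$$
v(k)=\frac{1_{\{|k|\ge\Lambda\}}}{\sqrt{2\omega(k)}},\quad
\beta(k)=\frac1{\omega(k)+|k|^2/2},\quad
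\chi_\eps(k)=e^{-\eps|k|^2/2},\quad
\rho_k(x)=\sum_{j=1}^Ne^{-ik\cdot x_j}.
$$
For $0<\eps\le1$ and $g\in\R$, the regularized Hamiltonian and its counterterm are
\begin{equation}\label{ham}
H_\eps=h+\hf+g\,\phi(\chi_\eps v\rho),\qquad E_\eps=-g^2N\int_{\R^3}\chi_\eps^2v^2\beta\,dk .
\end{equation}
By \eqref{ccr}, $H_\eps$ is self-adjoint on $D(h+\hf)$. The constant $E_\eps$ diverges logarithmically as $\eps\downarrow0$. The main theorem of Gubinelli, Hiroshima and L\H{o}rinczi \cite{GHL} says that if $\Omega=\R^{3N}$, $V$ is bounded and continuous, $\nu=0$ and $\Lambda>0$, then there is a self-adjoint operator $\hr$ with
\begin{equation}\label{conv}
\slim_{\eps\downarrow0}e^{-t(H_\eps-E_\eps)}=e^{-t\hr},\qquad t\ge0 .
\end{equation}
We ask for which $h$ this is true, and how fast the limit is reached. Our answers are the following.
\begin{itemize}
\item[(1)] For every semibounded particle Hamiltonian (Assumption \ref{ass}) and every $g$, \eqref{conv} holds if and only if $H_\eps-E_\eps$ is bounded below uniformly in $\eps$. It holds for all $g$ if and only if an explicit form on the particle space has relative upper bound zero (Theorem \ref{main}).
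\item[(2)] The condition is satisfied by every Schr\"odinger operator that controls more than half a derivative, and by the point interaction. Half a derivative is not enough, even for smooth $V$ (Theorem \ref{examples}).
\item[(3)] If $h$ controls more than three quarters of a derivative, then for $t>0$
$$
\|e^{-t(H_\eps-E_\eps)}-e^{-t\hr}\|=2|g|\sqrt{\pi N\log2}\;\|e^{-t\hr}\|\,\sqrt\eps+o(\sqrt\eps)
$$
(Theorem \ref{rate}). If it controls one derivative, then to leading order the cutoff translates the spectrum by $\frac{16\pi^2}{3}Ng^4\,\eps\log^2\eps$ (Theorem \ref{shift}).
\end{itemize}
We discuss these points, and the earlier work on them, in turn.

\medskip\noindent
(1) The operator $\hr$ was first constructed by Nelson \cite{Nel}, by means of the Gross transform. Norm resolvent convergence was proved by Ammari \cite{Amm} and by Griesemer and W\"unsch \cite{GW}. The work closest to ours is that of Matte and M\o ller \cite{MM}, who obtained \eqref{conv} in norm, without infrared cutoff, for all Kato decomposable potentials. Hiroshima and Matte \cite{HM} included Dirichlet conditions on open sets. The papers \cite{LS,Lam} go in another direction and treat more singular form factors for free particles.

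All of these results give sufficient conditions, under which $h$ controls the full kinetic energy. This control is what bounds the term $a^*\cdot p$ in the Gross transformed operator. We also use the Gross transform, but bound this term without it. The emission of a boson is a delicate matter only when the boson carries a definite fraction of the whole field energy, and a configuration contains only a bounded number of such bosons (Lemma \ref{key}). This is why second-order perturbation theory decides the question. To include the critical coupling, where coercivity may be lost, we compare different cutoffs by discarding bosons at random. The isometry that does this is the Fock space partition of \cite{DG}, and the limit argument follows the variational ideas of \cite{Sim,Mos}.

\medskip\noindent
(2) Nelson's argument extends in a routine way to operators with $-\Delta\le C(h+1)$. The critical Hardy potential $-1/(8|x|^2)$ and the point interaction lie outside this class, and we know of no earlier renormalization of the model for either of them. The counterexamples consist of narrow wells which keep the particle from recoiling.

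\medskip\noindent
(3) The known proofs bound the error by some power of the cutoff. For instance, the estimates in \cite[Section 3]{GW} give $O(\eps^{1/8})$ for a cutoff at momentum $\eps^{-1/2}$. To our knowledge the optimal order had not been determined. Our proof proceeds one momentum scale at a time, as does the weak coupling analysis in \cite{BDP}. It uses recoil estimates of the kind found in \cite{FS,LS}.

\medskip
Three things are left open. When the critical coupling is finite and positive, we bound it from both sides but do not compute it. In the full generality of (1) we prove strong convergence only. Between one half and three quarters of a derivative we give only an upper bound on the rate.

Section 2 proves the criterion, Section 3 applies it, and Section 4 contains the asymptotics. The Appendix derives the Gross transform under our weak assumption on $h$.

\section{Energy renormalization for semibounded particle Hamiltonians}
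\subsection{The second-order self-energy}
Let $q$ be the quadratic form of $h\ge0$, with domain $Q$ and norm $\|f\|_Q^2=q(f)+\|f\|^2$. Our only standing hypothesis expresses that the particles are non-relativistic and have mass one.

\begin{assumption}\label{ass}
We have $e^{i\xi\cdot x}Q\subset Q$ for all $\xi\in\R^{3N}$, and there is an $\R^{3N}$-valued quadratic form $\fp=(\fp_1,\dots,\fp_N)$ on $Q$ such that
\begin{equation}\label{gal}
q(e^{i\xi\cdot x}f)=q(f)+\xi\cdot\fp(f)+\tfrac12|\xi|^2\|f\|^2 .
\end{equation}
\end{assumption}

Since \eqref{gal} is non-negative for all $\xi$, we have $|\fp(f)|\le\sqrt{2q(f)}\,\|f\|$. Inserting this in \eqref{gal}, and polarizing it for unit vectors, gives
\begin{equation}\label{galb}
\sqrt{q(e^{i\xi\cdot x}f)}\le\sqrt{q(f)}+|\xi|\|f\|,\qquad
|\fp(f,f')|\le C\big(\sqrt{q(f)}\,\|f'\|+\|f\|\sqrt{q(f')}\big).
\end{equation}
Applying \eqref{gal} twice gives
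\begin{equation}\label{galp}
\fp(e^{i\xi\cdot x}f,e^{i\xi\cdot x}f')=\fp(f,f')+\xi\,(f,f').
\end{equation}

We call $h$ a \emph{Schr\"odinger operator} if $q$ is the closure of $\frac12\|\nabla f\|^2+\int V|f|^2$ on $C_c^\infty(\Omega)$, for some real $V\in L^1_{\rm loc}(\Omega)$. Up to an additive constant, this includes the Friedrichs extension for every $V\in L^2_{\rm loc}(\Omega)$ such that $-\frac12\Delta+V$ is bounded below. For a Schr\"odinger operator, \eqref{gal} holds on $C_c^\infty(\Omega)$ with $\fp_j$ the form of $p_j=-i\nabla_j$, and it extends to $Q$ by \eqref{galb}.

Define the renormalized second-order self-energy
\begin{equation}\label{sigma}
\Sigma_\eps(f)=\int_{\R^3}\chi_\eps^2v^2\Big[\big(\rho_kf,(h+\omega(k))^{-1}\rho_kf\big)-N\beta(k)\|f\|^2\Big]dk
\end{equation}
and its relative upper bound
\begin{equation}\label{alpha}
\alpha=\inf\Big\{\alpha'>0:\ \sup_{0<\eps\le1}\ \sup_{f\in Q,\ \|f\|=1}\big(\Sigma_\eps(f)-\alpha'q(f)\big)<\infty\Big\}\in[0,\infty].
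\end{equation}
The number $\alpha$ involves neither $g$ nor the Fock space.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold. For each $g\in\R$ exactly one of the following occurs.
\begin{itemize}
\item[{\rm(R)}] There is a semibounded self-adjoint operator $\hr$ such that \eqref{conv} holds, and $\inf\sigma(H_\eps-E_\eps)\to\inf\sigma(\hr)$ as $\eps\downarrow0$.
\item[{\rm(C)}] $\inf\sigma(H_\eps-E_\eps)\to-\infty$ as $\eps\downarrow0$.
\end{itemize}
The couplings for which {\rm(R)} occurs form an interval with endpoints $\pm g_c$, where
\begin{equation}\label{gc}
\frac{c_N}{\max(\alpha,\sqrt\alpha)}\le g_c^2\le\frac1\alpha
\end{equation}
and $c_N>0$ depends only on $N$. In particular, \eqref{conv} holds for all $g$ if and only if $\alpha=0$, and it holds for some $g\ne0$ if and only if $\alpha<\infty$.
\end{theorem}

In case (C), the uniform boundedness principle rules out \eqref{conv} for every $t>0$. The proof of the theorem is completed at the end of this section.

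\subsection{Dressed Hamiltonian}
Let $L=h+\hf$, with form domain $\QQ$, and let $\|\Psi\|_\pm=\|(L+1)^{\pm1/2}\Psi\|$. We identify bounded forms on $\QQ$ with operators $\QQ\to\QQ^*$, and likewise for $Q$. Forms on $Q$ are extended to $Q\otimes\FF$ without change of notation.

We regard $\Psi\in\HH$ as an $L^2(\Omega)$-valued function of a finite set $\gamma\subset\R^3$ of boson momenta, with the measure $d\gamma=dk_1\cdots dk_n/n!$ on $n$-point sets. Then $(a_k\Psi)(\gamma)=\Psi(\gamma\cup k)$, the operator $\hf$ is multiplication by $\omega(\gamma)=\sum_{k\in\gamma}\omega(k)$, and
\begin{equation}\label{sum}
\iint F(\gamma\cup k,k)\,dk\,d\gamma=\int\sum_{k\in\gamma}F(\gamma,k)\,d\gamma .
\end{equation}

Let $K\ge\max(3,\nu,\Lambda)$ be an auxiliary parameter. Constants $C$ do not depend on $K$, on $\eps$ or on the momentum scale $\la$ below, while constants $C_K$ may depend on $K$. We write $1_{>\la}$ and $1_{\le\la}$ for the indicators of $\{|k|>\la\}$ and $\{|k|\le\la\}$. Put $b=\beta v1_{>K}$. For $|k|>K$,
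\begin{equation}\label{b}
|k|\le\omega\le2|k|,\qquad b^2\le2|k|^{-5},\qquad b^2=2|k|^{-5}\big(1+O(|k|^{-1})\big).
\end{equation}

Define $J_k:Q\to Q^*$ by $(f,J_kf')=\sum_jk\cdot\fp_j(e^{ik\cdot x_j}f,f')$. By \eqref{galb},
\begin{equation}\label{J}
|(f,J_kf')|\le C|k|\Big(|k|\|f\|\|f'\|+\sqrt{q(f)}\,\|f'\|+\|f\|\sqrt{q(f')}\Big).
\end{equation}
For bounded real functions $m,m'$ on $\R^3$ set
\begin{align*}
\cR[m](f)&=\int m^2b^2\,\|(h+\omega(k))^{-1/2}J_kf\|^2\,dk,\\
(\Phi,\cJ[m]\Psi)&=\int mb\,(a_k\Phi,J_k\Psi)\,dk,\\
(\Phi,\cZ[m,m']\Psi)&=\sum_j\int mb\,\big(a_k\Phi,\,e^{-ik\cdot x_j}\,k\cdot\cA_{j,|k|}[m']\Psi\big)\,dk .
\end{align*}
Here $\cA_{j,r}[m']$ is the vector of field operators $\phi(u)$ with $u(l)=l\,m'(l)b(l)1_{\le r}(l)e^{-il\cdot x_j}$. For $|m'|\le1$ and $r\ge K$, \eqref{ccr} and \eqref{b} give
\begin{equation}\label{A}
\|\cA_{j,r}[m']\Psi\|\le C\big(\|\hf^{1/2}\Psi\|+\sqrt{\log r}\,\|\Psi\|\big).
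\end{equation}
The next lemma bounds the Fock space form $\cJ$ by the particle form $\cR$.

\begin{lemma}\label{key}
Let $\la\ge K$, $|m|\le1_{>\la}$, $|m'|\le1$ and $M\ge2$. With $C$ depending only on $N$,
\begin{align}
|(\Phi,\cJ[m]\Psi)|&\le\|\Phi\|_+\Big(\sqrt{M\,\cR[m](\Psi)}+C(M^{-1/2}+\la^{-1/2})\|\Psi\|_+\Big),\label{keyJ}\\
|(\Phi,\cZ[m,m']\Psi)|&\le C\sqrt{\la^{-1}\log\la}\;\|\Phi\|_+\|\Psi\|_+ .\label{keyZ}
\end{align}
The same bounds hold with the absolute values inside the $k$-integrals.
\end{lemma}

\begin{proof}
Write $(\Phi,\cJ[m]\Psi)=\iint mb\,(\Phi(\gamma\cup k),J_k\Psi(\gamma))\,dk\,d\gamma$ and split the domain in two.

Let $D$ be the region where $\omega(\gamma\cup k)\le M\omega(k)$. At most $M$ points of a configuration carry a fraction $1/M$ or more of its energy. Hence, by \eqref{sum},
$$\iint_D\|(h+\omega(k))^{1/2}\Phi(\gamma\cup k)\|^2\,dk\,d\gamma\le M\|\Phi\|_+^2 .$$
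By the Cauchy--Schwarz inequality, $D$ contributes at most $\|\Phi\|_+\sqrt{M\cR[m](\Psi)}$.

Outside $D$ we have $\omega(k)\le2\omega(\gamma)/M$ and $\omega(\gamma\cup k)\le2\omega(\gamma)$. Here we insert \eqref{J} and apply the Cauchy--Schwarz inequality to each of its three terms. For the first and third terms we use $\iint\omega(k)\|\Phi(\gamma\cup k)\|^2dk\,d\gamma\le\|\Phi\|_+^2$, together with
$$
\int_{\omega(k)\le2\omega(\gamma)/M}\frac{b^2|k|^4}{\omega}\,dk\le\frac{C\omega(\gamma)}{M}
\qquad\text{and}\qquad
\int_{|k|>\la}\frac{b^2|k|^2}{\omega}\,dk\le\frac C\la ,
$$
respectively. For the second term we use
$$
\iint\frac{\omega(k)}{\omega(\gamma\cup k)}\,q(\Phi(\gamma\cup k))\,dk\,d\gamma\le q(\Phi),\qquad
\int_{|k|>\la}b^2|k|^2\,\frac{2\omega(\gamma)}{\omega(k)}\,dk\le\frac{C\omega(\gamma)}\la .
$$
This proves \eqref{keyJ}. The bound \eqref{keyZ} follows from \eqref{A}, from $\int\omega\|a_k\Phi\|^2dk\le\|\Phi\|_+^2$, and from $\int_{|k|>\la}b^2|k|^2\omega^{-1}\log|k|\,dk\le C\la^{-1}\log\la$.
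\end{proof}

For $0\le\eps\le1$ put
$$
c_\eps=N\int_{|k|\le K}\chi_\eps^2v^2\beta\,dk,\qquad
w_\eps(x)=\sum_{i\ne j}\int_{|k|>K}\chi_\eps^2v^2(2\beta-\omega\beta^2)\,e^{ik\cdot(x_i-x_j)}dk .
$$
For $\eps=0$ the angular integration in $w_\eps$ is done first; this defines $w_0$ whenever the $x_j$ are distinct. With $W(u)=\exp(a^*(u)-a(u))$, the Gross transform is $U_\eps=W(-g\chi_\eps b\rho)$. Since $b\in L^2$, we have $U_\eps\to U_0$ strongly.

\begin{proposition}\label{gross}
For $\eps>0$, the operator $\tH_\eps=U_\eps^*(H_\eps-E_\eps)U_\eps$ has form domain $\QQ$, and
\begin{equation}\label{dressed}
\tH_\eps=L+g\phi(\chi_\eps v1_{\le K}\rho)+I_\eps+I_\eps^*+g^2(c_\eps-w_\eps),\qquad
I_\eps=g\cJ[\chi_\eps]+g^2\cZ[\chi_\eps,\chi_\eps].
\end{equation}
\end{proposition}

This is Nelson's formula \cite{Nel}, with the quadratic terms ordered by the size of the boson momenta. A proof that uses only Assumption \ref{ass} is given in the Appendix.

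\begin{lemma}\label{w}
We have $-C\le w_\eps\le w_0+C_K$. As $\eps\downarrow0$, $w_\eps\to w_0$ almost everywhere, and $w_\eps\le w_0+o(1)$ uniformly in $x$.
\end{lemma}

\begin{proof}
Note that $v^2(2\beta-\omega\beta^2)=2|k|^{-3}+O(|k|^{-4})$. The remainder is integrable, so its contribution is bounded and converges uniformly. For a pair at distance $y>0$, the main term contributes
$$8\pi\int_K^\infty e^{-\eps r^2}\,\frac{\sin ry}{r^2y}\,dr .$$
This converges as $\eps\downarrow0$. It is at least $-8\pi$, because the integrand is non-negative for $r\le1/y$. Finally, $(1-e^{-\eps r^2})/r^2$ is decreasing and integrable on $(0,\infty)$, so its sine transform is non-negative. Therefore $\int_K^\infty(1-e^{-\eps r^2})\frac{\sin ry}{r^2y}\,dr\ge-\eps K^2/2$.
\end{proof}

We can now express the self-energy \eqref{sigma} through the terms of \eqref{dressed}.

\begin{lemma}\label{sig}
For $\eps>0$ and $f\in Q$,
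$$
\big|\Sigma_\eps(f)-\cR[\chi_\eps](f)-(f,w_\eps f)\big|\le CK^{-1/2}\big(\cR[\chi_\eps](f)+q(f)\big)+C_K\|f\|^2 .
$$
\end{lemma}

\begin{proof}
The region $|k|\le K$ contributes at most $C_K\|f\|^2$ to $|\Sigma_\eps(f)|$. For $|k|>K$ let $u=\rho_kf$, $G=(h+\omega)^{-1}$ and $X=J_kf-\rho_khf\in Q^*$. The polarized form of \eqref{gal} says that $(h+\omega)u=\beta^{-1}u-X$. Thus $Gu=\beta u+\beta GX$, and using this twice,
$$(u,Gu)=\beta\|u\|^2+\beta^2\Rea(u,J_kf)-\beta^2\Rea q(|\rho_k|^2f,f)+\beta^2(X,GX).$$
We have $(u,J_kf)=\sum_{i,j}k\cdot\fp_j(e^{ik\cdot(x_j-x_i)}f,f)$. The terms with $i=j$ are odd in $k$. For $i\neq j$ and $z=e^{ik\cdot(x_j-x_i)}$, \eqref{galp} gives $\fp_j(zf,f)-\fp_j(f,\bar zf)=k(f,\bar zf)$. Hence the even part of $\Rea(u,J_kf)$ is $\frac12|k|^2(f,(|\rho_k|^2-N)f)$. Since $\beta+\frac12|k|^2\beta^2=2\beta-\omega\beta^2$, the region $|k|>K$ contributes exactly
$$(f,w_\eps f)+\int\chi_\eps^2b^2\Big[(X,GX)-\Rea q(|\rho_k|^2f,f)\Big]dk .$$
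By \eqref{galb}, $|q(|\rho_k|^2f,f)|\le C|k|\|f\|_Q^2$ and $\|G^{1/2}\rho_khf\|^2\le C|k|\,q(f)$. The claim follows from $\int b^2|k|\,dk\le C/K$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Renormalized Hamiltonian}
\subsubsection{Necessity of the condition}
\begin{lemma}\label{nec}
If $g\ne0$ and {\rm(C)} fails, then $\alpha\le g^{-2}$.
\end{lemma}

\begin{proof}
Along some sequence $\eps\downarrow0$ we have $H_\eps-E_\eps\ge-C$, and so $\tH_\eps\ge-C$ for every $K$. Let $f\in Q$ and $R=\cR[\chi_\eps](f)$, which is finite by \eqref{J}. We test \eqref{dressed} on $f\otimes\vac+F$, where $F$ is the one-boson vector
$$F(k)=-g\chi_\eps b\,(h+\omega(k))^{-1}J_kf .$$
Then $(F,LF)=g^2R$ and $\|F\|^2\le g^2R/K$. The terms $g\cJ+g\cJ^*$ give $-2g^2R$, and the field term with $|k|\le K$ gives zero. The form $\cZ$ changes the boson number by $0$ or $2$ and has zero vacuum expectation, so it acts only between $F$ and $F$. Using \eqref{keyZ}, $c_\eps\le C\log K$ and $w_\eps\ge-C$, we obtain
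$$g^2\big[(1-\eta)R+(f,w_\eps f)\big]\le q(f)+C_K\|f\|^2,\qquad\eta=C\sqrt{K^{-1}\log K}.$$
Take $K$ so large that $\eta<1$. By Fatou's lemma, the inequality also holds for $\eps=0$. For every $\eps\in(0,1]$ we have $\cR[\chi_\eps]\le\cR[1]$ and $w_\eps\le w_0+C_K$. Lemma \ref{sig} now gives
$$\Sigma_\eps\le\Big(\frac{1+CK^{-1/2}}{(1-\eta)g^2}+CK^{-1/2}\Big)q+C_K .$$
Letting $K\to\infty$ proves the claim.
\end{proof}

\subsubsection{Uniform lower bound}
\begin{lemma}\label{limit}
Let $\alpha<\infty$. For large $K$, formula \eqref{dressed} with $\eps=0$ defines a bounded form $\tH_0$ on $\QQ$ for every $g$, and $(\Psi,\tH_\eps\Psi)\to(\Psi,\tH_0\Psi)$ for all $\Psi\in\QQ$. There is $c_N>0$ such that $\tH_0$ is bounded below whenever $g^2\max(\alpha,\sqrt\alpha)<c_N$ and $K$ is large enough.
\end{lemma}

\begin{proof}
Let $\alpha'>\alpha$. By Lemmas \ref{w} and \ref{sig} and Fatou's lemma, for large $K$,
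$$\cR[1](f)+(f,|w_0|f)\le2\alpha'q(f)+C_K\|f\|^2 .$$
Boundedness follows from Lemma \ref{key}, and convergence follows by dominated convergence.

Put $y=g^2\max(\alpha',\sqrt{\alpha'})$, and apply Lemma \ref{key} with $\la=K$ and $M=2\max(1,1/\sqrt{\alpha'})$. The field term with $|k|\le K$ has relative form bound zero. Hence the form bound of $\tH_0-L$ relative to $L$ is at most $C\sqrt y+2y+o(1)$ as $K\to\infty$, where $C$ depends only on $N$. This is less than one if $y$ is small and $K$ is large.
\end{proof}

\begin{lemma}\label{thin}
Let $\alpha<\infty$, and suppose that $\tH_0\ge E$ at the coupling $g$. Then $\tH_0$ is bounded below at each coupling $\theta g$ with $0\le\theta\le1$. Moreover, with $\Gamma_\eps=\Gamma(\chi_\eps)$,
\begin{equation}\label{thinning}
(\Psi,(\tH_\eps-E)\Psi)\ge(\Gamma_\eps\Psi,(\tH_0-E)\Gamma_\eps\Psi)-o(1)\|\Psi\|^2
\end{equation}
as $\eps\downarrow0$, uniformly in $\Psi\in\QQ$.
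\end{lemma}

\begin{proof}
Let $\chi=\theta\chi_\eps$, and define the isometry $\iota:\HH\to\HH\otimes\FF$ by
$$(\iota\Psi)(\gamma,\gamma')=\prod_{k\in\gamma}\chi(k)\prod_{k\in\gamma'}\sqrt{1-\chi(k)^2}\ \Psi(\gamma\cup\gamma').$$
It commutes with the particle operators, and $(a_k\otimes1)\iota=\chi(k)\iota a_k$. Compression by $\iota$ therefore multiplies each $a_k$ and $a_k^*$ in a normal ordered expression by $\chi(k)$. In particular, it turns $\hf$ into $d\Gamma(\chi^2\omega)\le\hf$. Since \eqref{dressed} is normal ordered, we get
$$\iota^*(\tH_0(g)\otimes1)\iota\le\tH_\eps(\theta g)+g^2\big[c_0-w_0-\theta^2(c_\eps-w_\eps)\big],$$
where the argument indicates the coupling. For $\eps=0$ the bracket is bounded above, which proves the first claim. For $\theta=1$ it is at most $o(1)$, by Lemma \ref{w}. The form $(\tH_0-E)\otimes1$ is non-negative and diagonal in $\gamma'$. Keeping only the component $(\iota\Psi)(\cdot,\emptyset)=\Gamma_\eps\Psi$ gives \eqref{thinning}.
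\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $g=0$, (R) is trivial. Let $g\ne0$ and suppose that (C) fails. By Lemmas \ref{nec} and \ref{limit}, $\alpha<\infty$ and the form $\tH_0$ is bounded below. Let $E$ be its infimum on unit vectors, and put $\mu=2-E$. By \eqref{thinning} and the pointwise convergence of the forms, $\inf\sigma(\tH_\eps)\to E$. In particular, $\tH_\eps+\mu\ge1$ for small $\eps$.

Fix $\Xi\in\HH$, and for $\eps\ge0$ set
$$\cE_\eps(\Psi)=(\Psi,(\tH_\eps+\mu)\Psi)-2\Rea(\Xi,\Psi),\qquad\Psi\in\QQ .$$
For small $\eps>0$ the minimizer is $\Psi_\eps=(\tH_\eps+\mu)^{-1}\Xi$. It satisfies $\|\Psi_\eps\|\le\|\Xi\|$ and
$$\|\Psi-\Psi_\eps\|^2\le\cE_\eps(\Psi)-\cE_\eps(\Psi_\eps).$$
From \eqref{thinning}, $\|\Gamma_\eps\|\le1$ and $\Gamma_\eps\Xi\to\Xi$ we get
$$\cE_\eps(\Psi_\eps)\ge\cE_0(\Gamma_\eps\Psi_\eps)-o(1)\ge\inf\cE_0-o(1).$$
Since $\cE_\eps\to\cE_0$ pointwise, it follows that $\cE_\eps(\Psi_\eps)\to\inf\cE_0$, and that
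$$\limsup_{\eps\downarrow0}\|\Psi-\Psi_\eps\|^2\le\cE_0(\Psi)-\inf\cE_0,\qquad\Psi\in\QQ .$$
The right side can be made arbitrarily small, so $\Psi_\eps$ converges. Thus $(\tH_\eps+\mu)^{-1}$ has a self-adjoint strong limit $R$, and
$$(\Xi,R\Xi)=-\inf\cE_0=\sup_{0\ne\Psi\in\QQ}\frac{|(\Xi,\Psi)|^2}{(\Psi,(\tH_0+\mu)\Psi)} .$$
Hence $\|R\|=1/2$, and $R$ is injective because $\QQ$ is dense. The operator $\hr=U_0(R^{-1}-\mu)U_0^*$ is therefore self-adjoint, with $\inf\sigma(\hr)=E$, and it is the strong resolvent limit of $H_\eps-E_\eps$. Together with the uniform lower bound, this gives (R).

The upper bound in \eqref{gc} is Lemma \ref{nec}; in particular, if $\alpha=\infty$, then (R) occurs only at $g=0$. If $\alpha<\infty$, we have shown that (R) occurs exactly when $\tH_0$ is bounded below. By Lemma \ref{thin}, and because conjugation with $\Gamma(-1)$ reverses the sign of $g$, these couplings form a symmetric interval. The lower bound in \eqref{gc} is Lemma \ref{limit}.
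\end{proof}

\section{Singular potentials}
For $0\le s\le1$, we say that $h$ satisfies $(S_s)$ if it is a Schr\"odinger operator and
$$\|f\|_{H^s(\R^{3N})}\le C\|f\|_Q,\qquad f\in C_c^\infty(\Omega).$$
Functions on $\Omega$ are always extended by zero. Condition $(S_1)$ holds whenever the negative part of $V$ has form bound less than one relative to $-\frac12\Delta$, and so for all Kato decomposable potentials. By \cite[Theorem 1.2]{Fra}, for each $0<s<1$ there is $c>0$ with
$$-\Delta-\tfrac14|x|^{-2}\ge c(-\Delta)^s-1\qquad\text{on }C_c^\infty(\R^3).$$
Hence the critical Hardy potential $V=-\frac18\sum_j|x_j|^{-2}$ on $\Omega=(\R^3\setminus\{0\})^N$ satisfies $(S_s)$ for every $s<1$.

\begin{theorem}\label{examples}
\begin{itemize}
\item[{\rm(a)}] If $(S_s)$ holds for some $s>1/2$, then $\alpha=0$, so \eqref{conv} holds for all $g$.
\item[{\rm(b)}] The same conclusion holds for $N=1$ and $h=\frac12(-\Delta_\zeta+(4\pi\zeta)^2)$, where $-\Delta_\zeta$ is the Laplacian on $\R^3$ with a point interaction of parameter $\zeta\in\R$ at the origin.
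\item[{\rm(c)}] Let $N=1$ and $\Omega=\R^3$. There is $V\in C^\infty$ satisfying $(S_s)$ for all $s<1/2$ such that {\rm(C)} occurs for every $g\ne0$. For each $g\ne0$ there is $V\in C^\infty$ satisfying $(S_{1/2})$ such that {\rm(C)} occurs at $g$. In these examples \eqref{conv} fails for every choice of real constants in place of $E_\eps$.
\end{itemize}
\end{theorem}

We begin with estimates that will also be needed in Section 4. Write $\jb p=(1+|p|^2)^{1/2}$.

\begin{lemma}\label{recoil}
Let $(S_s)$ hold with $s>1/2$, and let $\la\ge K$ and $i\ne j$. Then
\begin{align}
\int_{|k|>\la}|k|^{-3}\jb{p-k}^{-2s}dk&\le C\la^{-2s}\qquad(p\in\R^3),\label{rec0}\\
\cR[1_{>\la}](f)&\le C\la^{2-4s}\|f\|_Q^2,\label{rec1}\\
\int_{|k|>\la}|k|^{-3}\,|(f,e^{ik\cdot(x_i-x_j)}f')|\,dk&\le C\la^{-2s}\|f\|_Q\|f'\|_Q .\label{rec2}
\end{align}
The last two bounds also hold for $\FF$-valued functions.
\end{lemma}

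\begin{proof}
As $2s<3$, the part $\la<|k|\le2\la$ of the integral in \eqref{rec0} is at most $C(\la+|p|)^{-2s}$. Summing over dyadic annuli gives \eqref{rec0}.

Since $Q\subset H^{1/2}$, $\fp_j$ is the form of $p_j$ on all of $Q$. By $(S_s)$ and duality, for $|k|>K$,
\begin{equation}\label{dual}
\|(h+\omega(k))^{-1/2}e^{-ik\cdot x_j}u\|\le C\|\jb{p_j-k}^{-s}u\| .
\end{equation}
Take $u=k\cdot p_jf$. The annulus $\la<|k|\le2\la$ then contributes at most
$$C\sum_j\big\||p_j|(\la+|p_j|)^{-s}f\big\|^2\le C\la^{2-4s}\|f\|_{H^s}^2$$
to $\cR$. Summing gives \eqref{rec1}.

Finally, the Cauchy--Schwarz inequality in momentum space gives
$$|(f,e^{ik\cdot(x_i-x_j)}f')|\le\|\jb{p_i-k}^{-s}\jb{p_i}^sf\|\ \|\jb{p_i+k}^{-s}\jb{p_i}^sf'\| ,$$
so \eqref{rec2} follows from \eqref{rec0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(a) By Lemmas \ref{sig} and \ref{recoil}, $\Sigma_\eps\le C(K^{2-4s}+K^{-1/2})q+C_K$ for every $K$.

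(b) We use two known facts \cite[Chapter I.1 and Appendix F]{AGHH}. First, with $\varphi(x)=e^{4\pi\zeta|x|}/|x|$, the form $q$ is the closure of
$$q(u\varphi)=\tfrac12\int|\nabla u|^2\varphi^2\,dx,\qquad u\in C_c^\infty(\R^3).$$
This gives \eqref{gal} on a core, and hence Assumption \ref{ass}. Second, for large $z>0$,
$$(-\Delta_\zeta+z)^{-1}=(-\Delta+z)^{-1}+\frac{(G_z,\cdot\,)\,G_z}{\zeta+\sqrt z/(4\pi)},\qquad G_z(x)=\frac{e^{-\sqrt z|x|}}{4\pi|x|}.$$
Thus, if $K$ is large and $\omega\ge K$,
\begin{equation}\label{krein}
(u,(h+\omega)^{-1}u)\le\int\frac{|\hat u(p)|^2}{|p|^2/2+\omega}\,dp+\frac C{\sqrt\omega}\Big(\int\frac{|\hat u(p)|}{\jb p^{2}}\,dp\Big)^2 .
\end{equation}
The right side is at most $C\|u\|^2_{H^{-1/3}}$, so $\|f\|_{H^{1/3}}\le C_K\|f\|_Q$ by duality.

Insert \eqref{krein}, with $u=e^{-ik\cdot x}f$, in the part $|k|>K$ of \eqref{sigma}. The first term, together with the counterterm, gives the Fourier multiplier
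$$\int_{|k|>K}\chi_\eps^2v^2\Big[\frac1{|p-k|^2/2+\omega}-\beta\Big]dk .$$
This is bounded above uniformly in $p$ and $\eps$. Indeed, the integrand is at most $C|p||k|^{-4}$ for $|k|>2\jb p$, and at most $C|k|^{-1}\jb{p-k}^{-2}$ otherwise. The second term gives at most
$$C\int|k|^{-3/2}\Big(\int\frac{|\hat f(p)|}{|p-k|^2}\,dp\Big)^2dk\le C\|f\|^2_{H^{1/4}} ,$$
because the kernel $|k|^{-3/4}|k-p|^{-2}|p|^{-1/4}$ is bounded on $L^2(\R^3)$ by the Stein--Weiss inequality \cite{SW}. Since $1/4<1/3$, interpolation yields $\alpha=0$.

(c) For $n\ge2$ let $y_n=(10n,0,0)$, and let either $\tau_n=n/\log n$ or $\tau_n=\delta n$ with $0<\delta\le1$. Put
$$V_n(x)=\tfrac12n^4|x-y_n|^2-\tfrac32n^2+\tau_n,\qquad V=C_0+\sum_n\kappa(\cdot-y_n)V_n .$$
Here $\kappa$ is smooth, $0\le\kappa\le1$, $\kappa=1$ for $|x|\le3$, and $\kappa=0$ for $|x|\ge4$. The operator $-\frac12\Delta+V_n-\tau_n$ is a non-negative harmonic oscillator, and it is also at least $\frac12|p|^2-\frac32n^2$. Averaging these two bounds, with weight $\tau_n/(3n^2)$ on the second, gives
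$$-\tfrac12\Delta+V_n\ge\frac{\tau_n}{6n^2}\big(|p|^2+n^2\big)\ge\frac{\tau_n}{6n^{2s}}\jb p^{2s}.$$
The coefficient on the right is bounded below for $s<1/2$ in the first case, and for $s=1/2$ in the second.

Take a smooth partition $\theta_0^2+\sum_n\theta_n^2=1$ with uniformly bounded gradients, where $\theta_n=\theta(\cdot-y_n)$, $\theta=1$ for $|x|\le1$, and $\theta=0$ for $|x|\ge2$. On the support of $\theta_0$ we have $V\ge C_0$. For large $C_0$, the IMS localization formula gives
$$q(f)\ge c\Big(\|\theta_0f\|_{H^s}^2+\sum_n\|\theta_nf\|_{H^s}^2\Big)\ge c'\|f\|_{H^s}^2 .$$
The last step holds because $(f_0,f_2,f_3,\dots)\mapsto\theta_0f_0+\sum_n\theta_nf_n$ is bounded from $\ell^2(H^s)$ to $H^s$ for $s=0$ and $s=1$, and so for all $s$ in between. This proves $(S_s)$.

Let $n=\lfloor\eps^{-1/2}\rfloor$, and let $f_n$ be the normalization of $\theta_ne^{-n^2|x-y_n|^2/2}$. Then $q(f_n)\le\tau_n+C$, and for large $n$ we have $|(f_n,\rho_kf_n)|\ge1/2$ when $|k|\le n$. Take the product of $f_n$ with the optimal coherent state in the modes $n/2<|k|<n$, as in Pekar's ansatz. For small $\eps$ this gives
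$$\inf\sigma(H_\eps)\le q(f_n)-g^2\int_{n/2<|k|<n}\frac{\chi_\eps^2v^2}{\omega}\,|(f_n,\rho_kf_n)|^2dk\le\tau_n+C-c_0g^2n ,$$
with an absolute constant $c_0>0$. In the second case choose $\delta<c_0g^2$. In both cases $\inf\sigma(H_\eps-E_\eps)\le-c\eps^{-1/2}$ for some $c>0$ and all small $\eps$.

Finally, suppose that $e^{-(H_\eps-E_\eps+d_\eps)}$ converges strongly for some real numbers $d_\eps$. By uniform boundedness, $d_\eps\ge c\eps^{-1/2}-C$ for small $\eps$. Let $\Psi=f\otimes\vac$ with $0\ne f\in C_c^\infty(\R^3)$. Since $\|k\chi_\eps b\|^2=O(|\log\eps|)$, \eqref{dressed} shows that $\|\tH_\eps\Psi\|=O(|\log\eps|)$. So the spectral projection of $\tH_\eps$ for $(-\infty,-d_\eps/2]$, applied to $\Psi$, tends to zero. Hence $e^{-(\tH_\eps+d_\eps)}\Psi\to0$. The limit annihilates $U_0\Psi$, and therefore it is not the exponential of a self-adjoint operator.
\end{proof}

\section{Rate of convergence}
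\subsection{Semigroups and resolvents}
\begin{theorem}\label{rate}
Let $(S_s)$ hold with $s>1/2$, and let $g\in\R$. Let $F(E)=e^{-tE}$ with $t>0$, or $F(E)=(E-z)^{-1}$ with $z\notin\sigma(\hr)$. Then
\begin{equation}\label{rate0}
\|F(H_\eps-E_\eps)-F(\hr)\|=O\big(\eps^{\min(1/2,\,2s-1)}\big).
\end{equation}
If $s>3/4$, then with $\varkappa=2|g|\sqrt{\pi N\log2}$,
\begin{align}
\lim_{\eps\downarrow0}\eps^{-1/2}\,\|F(H_\eps-E_\eps)-F(\hr)\|&=\varkappa\,\|F(\hr)\|,\label{rate1}\\
\lim_{\eps\downarrow0}\eps^{-1/2}\,\|F(H_\eps-E_\eps)\Psi-F(\hr)\Psi\|&=\varkappa\,\|F(\hr)\Psi\|\qquad(\Psi\in\HH).\label{rate2}
\end{align}
\end{theorem}

Thus for $s>3/4$ and $g\ne0$, the rate in \eqref{conv} is exactly $\sqrt\eps$ on every non-zero vector.

Throughout this section $(S_s)$ holds with $s>1/2$. Let $|m|\le1_{>\la}$ and $|m'|\le1$. Lemma \ref{key} with $M=2\la^{2s-1}$, together with \eqref{rec1}, gives
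\begin{equation}\label{crude}
\|\cJ[m]\Psi\|_-+\|\cZ[m,m']\Psi\|_-\le C\la^{1/2-s}\sqrt{\log\la}\;\|\Psi\|_+ .
\end{equation}
Given $\eta\in(0,1/8]$, \eqref{crude} and \eqref{rec2} allow us to fix $K$ such that
\begin{equation}\label{small}
|(\Psi,(\tH_\eps-L)\Psi)|\le\eta\|\Psi\|_+^2+C_K\|\Psi\|^2,\qquad0\le\eps\le1 .
\end{equation}
In particular $\tH_0$ is closed, and we use the same symbol for its self-adjoint operator. Choose $\mu$ with $\tH_\eps+\mu\ge\frac12(L+1)$ for all $\eps$, and put $R_\eps=(\tH_\eps+\mu)^{-1}$. From now on the symbols $O$ and $o$ may depend on $K$.

Let $\Pi_\la$ be the projection onto the configurations contained in $\{|k|\le\la\}$. When $\la$ is understood we write $\Pi=\Pi_\la$, $\Pi^\perp=1-\Pi$ and $\Psi^\perp=\Pi^\perp\Psi$. Note that $L\ge\la$ on $\Ran\Pi^\perp$. For $\Theta=(\Theta_1,\dots,\Theta_N)$ with $\Theta_j\in(\Ran\Pi)^3$, and $m$ supported in $\{|k|>\la\}$, put
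$$\cS[m]\Theta=\sum_j\int mb\ a_k^*\,e^{-ik\cdot x_j}\,k\cdot\Theta_j\,dk .$$
Let $\cA[m']\Psi=(\cA_{j,\la}[m']\Psi)_{j=1}^N$. On $\Ran\Pi$ we can do better than \eqref{crude}.

\begin{lemma}\label{emit}
Let $\la\ge K$, $|m|\le1_{>\la}$, $|m'|\le1$ and $\Psi=\Pi\Psi\in\QQ$. Then
\begin{gather*}
\|\cJ[m]\Psi\|_-\le C\la^{1-2s}\|\Psi\|_+,\qquad\|\cS[m]\Theta\|_-\le C\la^{-s}\|\Theta\|,\\
\big\|\cZ[m,m']\Psi-\cS[m]\cA[m']\Psi\big\|_-\le C\la^{-s}\|\Psi\| .
\end{gather*}
\end{lemma}

\begin{proof}
Almost every non-empty configuration has exactly one point of largest modulus. By \eqref{sum}, this gives $\int\|(h+\omega(k))^{1/2}\Pi_{|k|}a_k\Phi\|^2dk\le\|\Phi\|_+^2$. By duality,
$$\Big\|\int a_k^*\Xi_k\,dk\Big\|_-^2\le\int\|(h+\omega(k))^{-1/2}\Xi_k\|^2dk\qquad\text{if }\Xi_k=\Pi_{|k|}\Xi_k .$$
All three vectors in the lemma have this form. The first bound follows from \eqref{rec1}, and the second from \eqref{dual} and \eqref{rec0}. In the third, $\cA_{j,|k|}-\cA_{j,\la}$ acts on $\Psi$ by creating a boson in the empty modes $\la<|l|\le|k|$. By \eqref{dual}, the squared norm is at most
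$$C\sum_j\iint_{\la<|l|<|k|}|k|^{-3}|l|^{-3}\,\|\jb{p_j-k-l}^{-s}\Psi\|^2\,dk\,dl .$$
By \eqref{rec0}, the $k$-integral yields the factor $C|l|^{-2s}$. The $l$-integral then yields $C\la^{-2s}$.
\end{proof}

Put $\delta_\la=\la^{1-2s}$ if $s<1$, and $\delta_\la=\la^{-1}\sqrt{\log\la}$ if $s=1$. Lemma \ref{emit} and \eqref{A} give
\begin{equation}\label{fine}
\|\cJ[m]\Pi\Psi\|_-+\|\cZ[m,m']\Pi\Psi\|_-\le C\delta_\la\|\Psi\|_+ .
\end{equation}
The terms of \eqref{dressed} that create or annihilate only bosons with $|k|\le\la$ commute with $\Pi$, and $a_k\Pi=0$ for $|k|>\la$. Hence
\begin{equation}\label{off}
\Pi^\perp\tH_\eps\Pi=\big(g\cJ[\chi_\eps1_{>\la}]+g^2\cZ[\chi_\eps1_{>\la},\chi_\eps]\big)\Pi .
\end{equation}
For $\Psi=R_\eps\Xi$ we have
$$\tfrac12\|\Psi^\perp\|_+^2\le(\Psi^\perp,(\tH_\eps+\mu)\Psi^\perp)=(\Psi^\perp,\Xi^\perp)-(\Psi^\perp,\tH_\eps\Pi\Psi).$$
By \eqref{fine} and \eqref{off}, it follows that uniformly in $0\le\eps\le1$,
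\begin{equation}\label{apriori}
\|\Pi^\perp R_\eps\Xi\|_+\le C\big(\la^{-1/2}\|\Xi^\perp\|+\delta_\la\|\Xi\|\big).
\end{equation}

\begin{lemma}\label{dressedrate}
$\|R_\eps-R_0\|$ is $O(\eps^{2s-1})$ for $s\le3/4$, and $o(\sqrt\eps)$ for $s>3/4$.
\end{lemma}

\begin{proof}
Let $\la$ run through $K,2K,4K,\dots$. Let $n_\la$ be the indicator of $\{\la<|k|\le2\la\}$, and put $m_\la=(\chi_\eps-1)n_\la$. As a form on $\QQ$,
\begin{equation}\label{dyadic}
\tH_\eps-\tH_0=O(\eps)+\sum_\la D_\la,\qquad D_\la=X_\la+X_\la^*+Y_\la .
\end{equation}
Here $Y_\la$ is the contribution of the annulus to $g^2(w_0-w_\eps)$, and
\begin{equation}\label{X}
X_\la=g\cJ[m_\la]+g^2\cZ[m_\la,1]+g^2\cZ[\chi_\eps n_\la,(\chi_\eps-1)1_{\le2\la}] .
\end{equation}
We have $X_\la=\Pi_\la^\perp X_\la$, and $|\chi_\eps-1|\le2\min(1,\eps\la^2)$ for $|k|\le2\la$. Thus \eqref{rec2}, \eqref{fine} and \eqref{crude} give
\begin{multline}\label{D}
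|(\Phi,D_\la\Psi)|\le C\min(1,\eps\la^2)\Big[\la^{-2s}\|\Phi\|_+\|\Psi\|_+
+\delta_\la\big(\|\Phi^\perp\|_+\|\Psi\|_++\|\Phi\|_+\|\Psi^\perp\|_+\big)\\
+\la^{1/2-s}\sqrt{\log\la}\;\|\Phi^\perp\|_+\|\Psi^\perp\|_+\Big].
\end{multline}
Insert this and \eqref{apriori} in $R_0-R_\eps=R_\eps(\tH_\eps-\tH_0)R_0$. Since $\la^{-2s}\le\delta_\la^2$ and $\la^{1/2-s}\sqrt{\log\la}\le C\min(1,\la^{1/2}\delta_\la)$, we obtain
$$\|R_\eps-R_0\|\le O(\eps)+C\sum_\la\min(1,\eps\la^2)\,\delta_\la\big(\delta_\la+\la^{-1/2}\big).$$
The terms decrease geometrically away from $\la\approx\eps^{-1/2}$. The sum is $O(\eps^{2s-1})$ for $s\le3/4$, and $O(\eps^{s-1/4}|\log\eps|^{1/2})$ for $s>3/4$.
\end{proof}

It follows that $\hr=U_0\tH_0U_0^*$. For $s>3/4$, the leading error comes from the Gross transform alone.

\begin{proof}[Proof of Theorem \ref{rate}]
Let $F_0=F(\tH_0)$. We have $\|F(\tH_\eps)-F_0\|=O(\|R_\eps-R_0\|)$. For resolvents this follows from the identity
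$$(\tH_\eps-z)^{-1}-(\tH_0-z)^{-1}=\frac{\tH_\eps+\mu}{\tH_\eps-z}\,(R_\eps-R_0)\,\frac{\tH_0+\mu}{\tH_0-z} .$$
For semigroups, integrate this identity against $e^{-tz}$ over the boundary of a sector.

Next, $U_0^*U_\eps=W(u)$ with $u=g(1-\chi_\eps)b\rho$. Therefore
\begin{equation}\label{comm}
U_0^*\big(F(H_\eps-E_\eps)-F(\hr)\big)U_0=[W(u),F_0]\,W(u)^*+O(\|R_\eps-R_0\|).
\end{equation}
By \eqref{b} and the substitution $y=\eps|k|^2/2$,
\begin{equation}\label{const}
\lim_{\eps\downarrow0}\frac1\eps\int(1-\chi_\eps)^2b^2\,dk=2\pi\int_0^\infty\frac{(1-e^{-y})^2}{y^2}\,dy=4\pi\log2 .
\end{equation}
Both $F_0$ and $F_0^*$ map $\HH$ boundedly into $\QQ$. By \eqref{ccr}, with suprema over $x$ in the norms of $u$,
\begin{equation}\label{weyl}
\|(W(\pm u)-1)\Psi\|\le2\|u/\sqrt\omega\|\,\|\hf^{1/2}\Psi\|+\|u\|\,\|\Psi\| .
\end{equation}
Hence $\|[W(u),F_0]\|=O(\sqrt\eps)$, and \eqref{rate0} follows from Lemma \ref{dressedrate}.

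Now let $s>3/4$. Take $\la=\eps^{-1/4}$, $u'=u1_{>\la}$ and $G=a^*(u')\Pi$. Then $G=\Pi^\perp G\Pi$ and $\|G\|=O(\sqrt\eps)$. We claim that
$$\|(W(\pm u)-1\mp G)\Psi\|\le o(\sqrt\eps)\|\Psi\|_+ .$$
Indeed, $\|u-u'\|=O(\eps^{3/4})$, so by \eqref{weyl} we may replace $u$ by $u'$. Again by \eqref{weyl}, $\|(W(\pm u')-1)\Psi^\perp\|\le C\sqrt{\eps/\la}\,\|\Psi\|_+$. On $\Ran\Pi$ the modes of $u'$ are empty, so $(W(\pm u')-1)\Pi=\pm G+O(\eps)$. This proves the claim.

Put $F_1=\Pi F_0\Pi$. Since $\|F_0-F_1\|=O(\la^{-1/2})$, the claim gives
\begin{equation}\label{lead}
[W(u),F_0]=GF_1+F_1G^*+o(\sqrt\eps).
\end{equation}
On $\Ran\Pi$, the operator $G^*G$ is multiplication by $g^2\int_{|k|>\la}(1-\chi_\eps)^2b^2|\rho_k(x)|^2dk$. We treat the diagonal terms of $|\rho_k|^2$ by \eqref{const}. For the others we use \eqref{rec2} and $(1-\chi_\eps)^2b^2\le\eps|k|^{-3}$. The result is
$$\|G\Psi\|^2=\varkappa^2\eps\|\Psi\|^2+o(\eps)\|\Psi\|_+^2 .$$
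The operator $GF_1+F_1G^*$ is off-diagonal with respect to $\Pi$, so its norm is
$$\max\big(\|GF_1\|,\|GF_1^*\|\big)=\varkappa\sqrt\eps\,\|F_0\|+o(\sqrt\eps).$$
With \eqref{comm}, \eqref{lead} and Lemma \ref{dressedrate}, this proves \eqref{rate1}. For fixed $\Psi\in\HH$ we have $W(u)^*\Psi\to\Psi$ and $\|G^*\Psi\|\le\|G\|\|\Psi^\perp\|=o(\sqrt\eps)$. Only $GF_1\Psi$ then contributes, which proves \eqref{rate2}.
\end{proof}

\subsection{Spectrum and long-time dynamics}
The error of order $\sqrt\eps$ comes from a unitary transformation, so the spectrum does not see it. The first effect on the spectrum is much smaller, and it does not depend on the potential or on the energy.

\begin{theorem}\label{shift}
Let $(S_1)$ hold, let $g\in\R$, and put $e_\eps=\eps\log^2\eps$ and $\vartheta=\frac{16\pi^2}{3}Ng^4$.
\begin{itemize}
\item[{\rm(a)}] For every $E_*\in\R$, uniformly in $E\le E_*$,
\begin{align*}
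\dist\big(E+\vartheta e_\eps,\ \sigma(H_\eps-E_\eps)\big)&=o(e_\eps)&&\text{if }E\in\sigma(\hr),\\
\dist\big(E-\vartheta e_\eps,\ \sigma(\hr)\big)&=o(e_\eps)&&\text{if }E\in\sigma(H_\eps-E_\eps).
\end{align*}
In particular, $\inf\sigma(H_\eps)=E_\eps+\inf\sigma(\hr)+(\vartheta+o(1))\,\eps\log^2\eps$.
\item[{\rm(b)}] If $t_\eps e_\eps\to\tau\in\R$, then $e^{it_\eps(H_\eps-E_\eps)}e^{-it_\eps\hr}\to e^{i\vartheta\tau}$ strongly.
\end{itemize}
\end{theorem}

Both parts come from one estimate. Recall that $K$ was chosen in terms of $\eta$ in \eqref{small}.

\begin{lemma}\label{eff}
Let $(S_1)$ hold, and let $P_\eps$ be the spectral projection of $\tH_\eps$ for $(-\infty,E_*+2]$. With $C$ independent of $\eta$ and $K$,
$$\limsup_{\eps\downarrow0}\,e_\eps^{-1}\,\big\|P_\eps(\tH_\eps-\tH_0-\vartheta e_\eps)P_0\big\|\le C\eta .$$
\end{lemma}

\begin{proof}
Let $\Phi\in\Ran P_\eps$ and $\Psi\in\Ran P_0$ be unit vectors. The vectors $\Phi$, $\Psi$, $\tH_\eps\Phi$ and $\tH_0\Psi$ are $O(1)$ in $\QQ$. Hence \eqref{apriori} gives $\|\Phi^\perp\|_++\|\Psi^\perp\|_+=O(\delta_\la)$, where now $\delta_\la^2=\la^{-2}\log\la$. By \eqref{D},
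$$(\Phi,D_\la\Psi)=O\big(\min(1,\eps\la^2)\,\delta_\la^2\big).$$
So the annuli with $\la>\eps^{-1/2}$ contribute $O(\eps|\log\eps|)$ to \eqref{dyadic}, and any fixed number of annuli contribute $O(\eps)$. It remains to compute $(\Phi,D_\la\Psi)$ for large $\la\le\eps^{-1/2}$. In Steps 1--4, $o(\cdot)$ refers to $\la\to\infty$ and is uniform in $\eps\le\la^{-2}$, $\Phi$ and $\Psi$.

\smallskip\noindent
\emph{Step 1. The field of the softer bosons.} Let $\ell=\la/\log\la$ and $\Psi^\flat=1_{\{\hf\le\ell\}}\Psi$, and set
$$\widetilde\Theta^\Psi_j=a^*\big(kb1_{\le\ell}\,e^{-ik\cdot x_j}\big)\Psi^\flat,\qquad
\Theta_j^\Psi=1_{\{L\le\la^2/\log\la\}}\,\widetilde\Theta_j^\Psi .$$
These vectors lie in $(\Ran\Pi)^3$. Define $\Theta^\Phi$ in the same way. We claim that, for $m'=1$ and for $m'=\chi_\eps$,
\begin{equation}\label{theta}
\|\cA[m']\Pi\Psi-\Theta^\Psi\|=o\big(\sqrt{\log\la}\big),\qquad
(\Theta^\Phi,\Theta^\Psi)=8\pi N\log\la\,\big((\Phi,\Psi)+o(1)\big),
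\end{equation}
and that the same holds with either of $\Phi,\Psi$ in each position.

We first check this for $\widetilde\Theta$. We have $\|\Psi-\Psi^\flat\|=O(\ell^{-1/2})$ and $\|kb/\sqrt\omega\|\le C$, and by \eqref{b},
$$\|kb1_{\le\ell}\|^2=8\pi\log\ell+O(1),\quad\|kb1_{>\ell}1_{\le\la}\|^2\le C\log\log\la,\quad\|k(1-\chi_\eps)b1_{\le\la}\|\le C\eps\la^2 .$$
So \eqref{theta} for $\widetilde\Theta$ follows from \eqref{ccr} and its polarized form.

To pass to $\Theta$, let $T_j=e^{ix_j\cdot d\Gamma(k)}$, so that $\widetilde\Theta_j^\Psi=T_j^*a^*(kb1_{\le\ell})T_j\Psi^\flat$. Consider the norm $\|\Xi\|_\ell^2=q(\Xi)+\ell^2\|\Xi\|^2$. By \eqref{galb}, $T_j$ and $T_j^*$ are uniformly bounded in this norm on the subspace $\{\hf\le3\ell\}$, and they commute with $\hf$. By \eqref{ccr},
$$\|\widetilde\Theta^\Psi\|_\ell\le C\big(\sqrt{\log\la}\,\|\Psi^\flat\|_\ell+\|\hf^{1/2}\Psi^\flat\|_\ell\big)=O\big(\ell\sqrt{\log\la}\big).$$
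Since $\hf\le3\ell$ on $\widetilde\Theta^\Psi$, the same bound holds for $\|\widetilde\Theta^\Psi\|_+$. Thus $\|\widetilde\Theta^\Psi-\Theta^\Psi\|=O(1)$, and \eqref{theta} follows.

\smallskip\noindent
\emph{Step 2. The free resolvent.} Let $|m|\le1_{>\la}$ and $\Theta=\Theta^\Psi$. By \eqref{gal},
$$L\,\cS\big[2m/|k|^2\big]\Theta-\cS[m]\Theta=\sum_j\int\frac{2m}{|k|^2}\,b\ a_k^*\,e^{-ik\cdot x_j}\big(L+\omega(k)-k\cdot p_j\big)\,k\cdot\Theta_j\,dk .$$
By Lemma \ref{emit}, the norm of the right side in $\QQ^*$ is at most
$$C\la^{-1}\big(\la^{-2}\|L\Theta\|+\la^{-1}\|\Theta\|_+\big)=O(\la^{-1})=o(\delta_\la).$$
Let $m_1,m_2$ be radial, with $|m_1|,|m_2|\le1_{>\la}$. Inverting $L$ on $\Ran\Pi^\perp$, we see that $(\cS[m_1]\Theta^\Phi,L^{-1}\cS[m_2]\Theta^\Psi)$ equals
$$\sum_{i,j}\int\frac{2m_1m_2b^2}{|k|^2}\,\big(e^{-ik\cdot x_i}k\cdot\Theta_i^\Phi,\ e^{-ik\cdot x_j}k\cdot\Theta_j^\Psi\big)\,dk+o(\delta_\la^2).$$
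By \eqref{rec2}, the terms with $i\ne j$ are $O(\la^{-4}\|\Theta^\Phi\|_+\|\Theta^\Psi\|_+)=O(\la^{-2})$. In the terms with $i=j$, the angular average gives the factor $|k|^2/3$. With \eqref{theta}, we obtain
\begin{equation}\label{free}
\big(\cS[m_1]\Theta^\Phi,L^{-1}\cS[m_2]\Theta^\Psi\big)=\frac{16\pi}3N\log\la\,(\Phi,\Psi)\int m_1m_2b^2\,dk+o(\delta_\la^2).
\end{equation}

\smallskip\noindent
\emph{Step 3. The hard components.} We have $\|\Pi^\perp\tH_\eps\Phi\|_-\le\la^{-1}\|\tH_\eps\Phi\|_+=o(\delta_\la)$. So \eqref{off}, Lemma \ref{emit} and \eqref{theta} give
$$\Pi^\perp\tH_\eps\Phi^\perp=-g^2\cS[\chi_\eps1_{>\la}]\Theta^\Phi+o(\delta_\la)\qquad\text{in }\QQ^* .$$
By Lemma \ref{emit} and \eqref{theta}, the right side has norm at most $C\delta_\la$ for large $\la$, with $C$ independent of $K$. By \eqref{small}, for large $\la$ the map $\Pi^\perp(\tH_\eps-L)\Pi^\perp:\QQ\to\QQ^*$ has norm at most $2\eta$. A Neumann series now gives
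\begin{equation}\label{hard}
\big\|\Phi^\perp+g^2L^{-1}\cS[\chi_\eps1_{>\la}]\Theta^\Phi\big\|_+\le(C\eta+o(1))\,\delta_\la .
\end{equation}
The same holds for $\Psi$, with $\chi_\eps$ replaced by $1$.

\smallskip\noindent
\emph{Step 4. One annulus.} The bounds in Step 1 give $\|\cA[\chi_\eps-1]\Pi\Psi\|=O(\eps\la^2)$. Thus \eqref{X}, Lemma \ref{emit} and \eqref{theta} give
$$X_\la\Pi\Psi=g^2\cS[m_\la]\Theta^\Psi+o(\eps\la^2\delta_\la)\qquad\text{in }\QQ^* ,$$
and likewise for $\Phi$. Note that $\eps\la^2\delta_\la^2=\eps\log\la$. The first and last terms in \eqref{D} are $o(\eps\log\la)$, so
$$(\Phi,D_\la\Psi)=(\Phi^\perp,X_\la\Pi\Psi)+(X_\la\Pi\Phi,\Psi^\perp)+o(\eps\log\la).$$
Now insert \eqref{hard} and \eqref{free}. The two terms give the weights $\chi_\eps(1-\chi_\eps)$ and $1-\chi_\eps$, whose sum is $1-\chi_\eps^2$. Hence
$$\Big|(\Phi,D_\la\Psi)-\frac{16\pi}3Ng^4\log\la\,(\Phi,\Psi)\int n_\la(1-\chi_\eps^2)b^2\,dk\Big|\le(C\eta+o(1))\,\eps\log\la .$$

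\smallskip
It remains to sum over the annuli. By \eqref{b}, the last integral equals $8\pi\eps\log2\,(1+O(\eps\la^2+\la^{-1}))$. Also,
$$\log2\sum_{\la\le\eps^{-1/2}}\log\la=\tfrac18\log^2\eps+O(|\log\eps|).$$
The main terms therefore add up to $\vartheta e_\eps(\Phi,\Psi)+o(e_\eps)$, and the errors to at most $(C\eta+o(1))e_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
Let $P_\eps'$ be the spectral projection of $\tH_\eps$ for $(-\infty,E_*+1]$. By norm resolvent convergence, $\|(1-P_\eps)P_0'\|$ and $\|(1-P_0)P_\eps'\|$ tend to zero. Denote the norm in Lemma \ref{eff} by $r_\eps$.

(a) Let $E\in\sigma(\tH_0)$ with $E\le E_*$. Let $\Psi$ be a unit vector in the spectral subspace of $\tH_0$ for $[E-\delta,E+\delta]$, where $0<\delta\le1$. For small $\eps$ we have $\|P_\eps\Psi\|\ge1/2$, and
$$\|(\tH_\eps-E-\vartheta e_\eps)P_\eps\Psi\|\le r_\eps+\delta .$$
Letting $\delta\downarrow0$ gives $\dist(E+\vartheta e_\eps,\sigma(\tH_\eps))\le2r_\eps$. The same argument works with the two operators exchanged. The spectra do not depend on $K$, and $\eta$ is arbitrary, so Lemma \ref{eff} proves (a).

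(b) Let $\Psi=P_0'\Psi$ be a unit vector. Differentiating in $t$ shows that
$$\big\|P_\eps\big(e^{it(\tH_\eps-\vartheta e_\eps)}e^{-it\tH_0}-1\big)\Psi\big\|\le|t|\,r_\eps .$$
Removing $P_\eps$ costs $o(1)$, uniformly in $t$. By \eqref{weyl}, $\|(U_\eps-U_0)P_0'\|\to0$. Therefore
$$\limsup_{\eps\downarrow0}\big\|\big(e^{it_\eps(H_\eps-E_\eps)}e^{-it_\eps\hr}-e^{i\vartheta\tau}\big)U_0\Psi\big\|\le C\eta|\tau| .$$
Here $U_0\Psi$ is an arbitrary unit vector in the spectral subspace of $\hr$ for $(-\infty,E_*+1]$, which does not depend on $K$. Let $\eta\downarrow0$ and then $E_*\to\infty$.
\end{proof}

\appendix
\section{The Gross transform}
We prove Proposition \ref{gross}. Fix $\eps>0$ and put $B=-g\chi_\eps b$, $P=d\Gamma(k)$ and $T_j=e^{ix_j\cdot P}$. Let $\mathscr D$ be the space of vectors $\Psi$ with $\hf^n\Psi\in Q\otimes\FF$ for all $n\ge0$. It is dense in $\QQ$. It is invariant under $T_j$ and $T_j^*$, by \eqref{galb} and $|P|\le\hf$. It is also invariant under $W(u)$, $a(u)$ and $a^*(u)$ when $u$ is bounded, vanishes near zero and decays rapidly. The identities below are identities of forms on $\mathscr D$.

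The forms $h$ and $\fp_j$ commute with operators acting on $\FF$ alone. Applying \eqref{gal} and \eqref{galp} at each configuration $\gamma$ gives
$$T_jhT_j^*=h-P\cdot\fp_j+\tfrac12P^2,\qquad T_j\fp_iT_j^*=\fp_i-\delta_{ij}P .$$
Since $B$ is even, $W(B)^*PW(B)=P+\phi(kB)$. Put $U^{(j)}=T_j^*W(B)T_j$ and $A_j=T_j^*\phi(kB)T_j=\phi(kBe^{-ik\cdot x_j})$. It follows that
$$U^{(j)*}hU^{(j)}=h-\tfrac12(A_j\cdot\fp_j+\fp_j\cdot A_j)+\tfrac12A_j^2,\qquad U^{(j)*}\fp_iU^{(j)}=\fp_i-\delta_{ij}A_j .$$
The operators $U^{(j)}$ commute with each other and with all the $A_i$, again because $B$ is even. Their product is $U_\eps$. Hence
$$U_\eps^*hU_\eps=h+\sum_j\Big(-\tfrac12(A_j\cdot\fp_j+\fp_j\cdot A_j)+\tfrac12A_j^2\Big).$$

We put this in normal order. With $A_j^+=a^*(kBe^{-ik\cdot x_j})$, \eqref{galp} gives $\fp_j\cdot A_j^+=A_j^+\cdot\fp_j-a^*(|k|^2Be^{-ik\cdot x_j})$. In $A_j^2$ we split the double momentum integral according to which momentum is larger. The result is
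$$U_\eps^*hU_\eps=h+I_\eps+I_\eps^*+\tfrac12\phi(|k|^2B\rho)+\tfrac N2\int|k|^2B^2\,dk .$$
Moreover, $U_\eps^*a_kU_\eps=a_k+B\rho_k$, so
$$U_\eps^*\big(\hf+g\phi(\chi_\eps v\rho)\big)U_\eps=\hf+\phi\big((\omega B+g\chi_\eps v)\rho\big)+\int\big(\omega B^2+2g\chi_\eps vB\big)|\rho_k|^2dk .$$
Add the last two identities. The field terms sum to $g\phi(\chi_\eps v1_{\le K}\rho)$. The off-diagonal part of $|\rho_k|^2$ gives $-g^2w_\eps$, and the constants sum to $E_\eps+g^2c_\eps$. This is \eqref{dressed} on $\mathscr D$.

By \eqref{J}, $\cR[\chi_\eps]$ is bounded on $Q$. So the right side of \eqref{dressed} is bounded on $\QQ$, by Lemma \ref{key}. Since the form domain of $H_\eps$ is $\QQ$, it follows that $U_\eps$ maps $\QQ$ continuously into itself. Replacing $g$ by $-g$ gives the same for $U_\eps^*$. Thus $U_\eps\QQ=\QQ$, and \eqref{dressed} extends to $\QQ$ by continuity. \qed

\begin{thebibliography}{AGHH88}
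\bibitem[AGHH88]{AGHH}
S. Albeverio, F. Gesztesy, R. H\o egh-Krohn and H. Holden,
{\it Solvable Models in Quantum Mechanics}, Springer, 1988.

\bibitem[Amm00]{Amm}
Z. Ammari, Asymptotic completeness for a renormalized nonrelativistic Hamiltonian in quantum field theory: the Nelson model,
{\it Math. Phys. Anal. Geom.} {\bf 3} (2000), 217--285.

\bibitem[BDP12]{BDP}
S. Bachmann, D.-A. Deckert and A. Pizzo, The mass shell of the Nelson model without cut-offs,
{\it J. Funct. Anal.} {\bf 263} (2012), 1224--1282.

\bibitem[DG99]{DG}
J. Derezi\'nski and C. G\'erard, Asymptotic completeness in quantum field theory. Massive Pauli--Fierz Hamiltonians,
{\it Rev. Math. Phys.} {\bf 11} (1999), 383--450.

\bibitem[Fra09]{Fra}
R. L. Frank, A simple proof of Hardy--Lieb--Thirring inequalities,
{\it Commun. Math. Phys.} {\bf 290} (2009), 789--800.

\bibitem[FS14]{FS}
R. L. Frank and B. Schlein, Dynamics of a strongly coupled polaron,
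{\it Lett. Math. Phys.} {\bf 104} (2014), 911--929.

\bibitem[GW18]{GW}
M. Griesemer and A. W\"unsch, On the domain of the Nelson Hamiltonian,
{\it J. Math. Phys.} {\bf 59} (2018), 042111.

\bibitem[GHL14]{GHL}
M. Gubinelli, F. Hiroshima and J. L\H{o}rinczi, Ultraviolet renormalization of the Nelson Hamiltonian through functional integration,
{\it J. Funct. Anal.} {\bf 267} (2014), 3125--3153; arXiv:1304.6662.

\bibitem[HM22]{HM}
F. Hiroshima and O. Matte, Ground states and associated path measures in the renormalized Nelson model,
{\it Rev. Math. Phys.} {\bf 34} (2022); arXiv:1903.12024.

\bibitem[Lam23]{Lam}
J. Lampart, Hamiltonians for polaron models with subcritical ultraviolet singularities,
{\it Ann. Henri Poincar\'e} {\bf 24} (2023); arXiv:2203.07253.

\bibitem[LS19]{LS}
J. Lampart and J. Schmidt, On Nelson-type Hamiltonians and abstract boundary conditions,
{\it Commun. Math. Phys.} {\bf 367} (2019), 629--663.

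\bibitem[MM18]{MM}
O. Matte and J. S. M\o ller, Feynman--Kac formulas for the ultra-violet renormalized Nelson model,
{\it Ast\'erisque} {\bf 404} (2018); arXiv:1701.02600.

\bibitem[Mos94]{Mos}
U. Mosco, Composite media and asymptotic Dirichlet forms,
{\it J. Funct. Anal.} {\bf 123} (1994), 368--421.

\bibitem[Nel64]{Nel}
E. Nelson, Interaction of nonrelativistic particles with a quantized scalar field,
{\it J. Math. Phys.} {\bf 5} (1964), 1190--1197.

\bibitem[Sim78]{Sim}
B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems,
{\it J. Funct. Anal.} {\bf 28} (1978), 377--385.

\bibitem[SW58]{SW}
E. M. Stein and G. Weiss, Fractional integrals on $n$-dimensional Euclidean space,
{\it J. Math. Mech.} {\bf 7} (1958), 503--514.
\end{thebibliography}
\end{document}
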